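\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\F{\mathcal F}
\def\HH{\mathcal H}
\def\A{\mathcal A}
\def\O{\Omega}
\def\p{\partial}
\def\dbar{\overline\partial}
\def\ov{\overline}
\def\sm{\setminus}
\def\<{\langle}
\def\>{\rangle}
\def\tr{\operatorname{tr}}

\begin{document}
\title{\bf On Point Separation of Bergman Space under Curvature Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize\noindent
Huang and Li showed that a Stein manifold whose Bergman metric has constant non-positive holomorphic sectional curvature has a Bergman space that separates points. We study whether the curvature needs to be constant. In dimension one it does not: there is an absolute constant $\varepsilon_0>0$ such that the Bergman space of any Riemann surface separates points as soon as its Bergman metric has curvature at most $\varepsilon_0$. In all large dimensions it does: we construct Stein manifolds whose Bergman metrics have holomorphic sectional and Ricci curvatures bounded above by a negative constant, and whose Bergman maps are two-to-one.

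The first proof rescales a parabolic hyperelliptic surface to a flat limit and then shows that no such limit exists. The examples are random double covers of powers of a fake projective plane.
\end{abstract}

\section{Introduction}

For a complex manifold $M$ of dimension $n$, let $A^2(M)$ be the Hilbert space of square integrable holomorphic $n$-forms. It \emph{separates points} if, whenever $p\ne q$, one of its elements vanishes at $p$ and not at $q$. This always holds for bounded domains. For manifolds it is a hypothesis in the extensions of Lu's uniformization theorem \cite{Lu} proved in \cite{HL1,ETX1}.

Huang and Li \cite[Theorem 1.1]{HL2} removed the hypothesis for Stein manifolds whose Bergman metric has \emph{constant non-positive} holomorphic sectional curvature. They also showed that separation can fail for constant positive curvature, already in dimension one. Their method gives separation whenever the Bergman metric of a Stein manifold is locally a multiple of the complete Bergman metric of a bounded domain. This was used in the rigidity theorems of Ebenfelt--Treuer--Xiao \cite{ETX2} and Yuan \cite{Yu}; see also \cite{LP}.

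In these results the local geometry is prescribed exactly, and Calabi's theorems produce a map to a model space. We ask whether the sign of the curvature is enough, so that no model is available. In dimension one it is, and a little positive curvature can even be allowed.

\begin{theorem}\label{main1}
There is an absolute constant $\varepsilon_0>0$ with the following property. If the Bergman metric of a Riemann surface $M$ is well defined and has curvature at most $\varepsilon_0$ everywhere, then $A^2(M)$ separates points of $M$.
\end{theorem}

We assume nothing about completeness, the topology of $M$, or a lower curvature bound. In our normalization the disc has curvature $-1$, and the example in \cite{HL2} shows that $\varepsilon_0<2$.

Bhat--Ganguly--Nandi--Xiao \cite{BGNX} proved that in every dimension $n\ge2$ all the numbers $2/m$, $m\in\mathbb N$, occur as constant holomorphic sectional curvatures of Bergman metrics. They also showed that none of these occurs on a Riemann surface whose Bergman space separates points. Theorem \ref{main1} restricts the remaining surfaces.

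\begin{corollary}\label{cor}
Only finitely many numbers occur as the constant curvature of the Bergman metric of a Riemann surface.
\end{corollary}

In high dimensions the answer to our question is negative, even under much stronger inequalities.

\begin{theorem}\label{main2}
There is an $n_0$ such that for every $n\ge n_0$ there is a Stein manifold $M$ of dimension $n$ with the following properties.
\begin{enumerate}
\item The Bergman metric of $M$ is well defined. Its holomorphic sectional curvature and its Ricci curvature lie between two negative constants.
\item For every $p\in M$ there is a point $q\neq p$ that $A^2(M)$ does not separate from $p$.
\end{enumerate}
For even $n$, the manifold $M$ can be taken to be affine algebraic.
\end{theorem}

Thus the word ``constant'' can be deleted from \cite[Theorem 1.1]{HL2} for $n=1$ and cannot be deleted for $n\ge n_0$. We do not settle the dimensions $2\le n<n_0$, and we do not compute $\varepsilon_0$ or $n_0$.

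The proof in \cite{HL2} constructs a strictly plurisubharmonic function that is bounded above. The surfaces at issue in Theorem \ref{main1} are double covers of the complement of a polar set and carry no such function, so we argue differently. Section 3 is a rescaling argument in the tradition of Zalcman, Brody and Duval \cite{Za,Du}. The polar set may become dense under rescaling, and we control it with the decomposition theorem of Grigor'yan--Netrusov--Yau \cite{GNY}. Section 4 rules out the flat limit. Its first step adapts the moment argument of Huang, Li and Treuer \cite{HL1} to a weak limit.

That a double cover of a variety with $p_g=0$ has a non-injective canonical map is classical; see Beauville \cite{Be}. Huang and Li use such covers of $\PP^n$, and Bergman forms pulled back through double covers also appear in \cite{BG}. The new point in Section 5 is the control of the curvature: in high dimension, the singular weight created by a random branch divisor changes the $L^2$ norm by an exponentially small amount.

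\section{Preliminaries}

Manifolds are connected. The Bergman map sends $p\in M$ to the class of the evaluation at $p$ in the projective space of $A^2(M)^*$. The Bergman metric is well defined when this map is an immersion, and it is then the pullback of the Fubini--Study metric \cite{Ko}. Point separation means that the map is injective. The holomorphic sectional curvature $H$ is normalized to be $2$ for the Fubini--Study metric.

\begin{lemma}\label{stab}
Let a finite-dimensional space of sections of a line bundle define an immersion of an $n$-dimensional manifold. Take two Hermitian norms on this space whose squares have ratio in $[1-\epsilon,1+\epsilon]$, with $\epsilon\le1/2$. Suppose the first induced metric has $|H|\le\Lambda$. Then the holomorphic sectional curvatures of the two induced metrics differ by $O((1+\Lambda)\epsilon)$, and their Ricci curvatures by $O(n(1+\Lambda)\epsilon)$. The implied constants are absolute.
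\end{lemma}

\begin{proof}
Fix local coordinates, a local frame, a point $x$ and a constant vector field $X$. Let $k_i$ be the supremum of $|X^if(x)|^2$ over unit sections $f$ vanishing to order at least $i$ at $x$. Bergman's formulas read $|X|^2=k_1/k_0$ and $H(X)=2-k_0k_2/k_1^2$. Each $k_i$ changes by a factor $1+O(\epsilon)$, which proves the first claim. Polarization gives the same bound for each component of the curvature tensor, and taking a trace gives the second claim.
\end{proof}

Let $B=[\Psi]$ be a holomorphic immersion of a plane domain $\O$ into $\PP^\infty=\PP(\ell^2)$. We write $\p=\p/\p z$ and $\dbar=\p/\p\bar z$, and $dA$ for Lebesgue measure. The induced metric, its area measure and its curvature are
\[
g|dz|^2\ \text{ with }\ g=\p\dbar\log|\Psi|^2,\qquad d\alpha=g\,dA,\qquad H=-g^{-1}\p\dbar\log g .
\]
By Calabi's rigidity theorem \cite{Ca}, a holomorphic map $\CC\to\PP^\infty$ with $g\equiv1$ has a lift with $\<\Psi(z),\Psi(w)\>=e^{z\bar w}$. In particular it is injective.

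\begin{lemma}\label{sob}
There are absolute constants $a_0,C_0>0$ such that every Lipschitz function $\eta$ with compact support in $\O$ and $\alpha(\{\eta\ne0\})\le2a_0$ satisfies
\begin{align}
\Big(\int\eta^2\,d\alpha\Big)^{1/2}&\le C_0\int|\nabla\eta|\sqrt g\,dA,\label{S}\\
\int\eta^2\,d\alpha&\le 2a_0C_0^2\int|\nabla\eta|^2\,dA.\label{P}
\end{align}
Both inequalities remain true when $a_0$ is decreased.
\end{lemma}

\begin{proof}
By truncating $\Psi$ we may assume that the target is $\PP^N$. Embed $\PP^N$ in a Euclidean space by orthogonal projections. The second fundamental form is bounded independently of $N$, and holomorphic curves are minimal in $\PP^N$. So the curve has bounded mean curvature in the Euclidean space. The constant in the Michael--Simon inequality \cite{MS} does not depend on the codimension, and we obtain \eqref{S} with an extra term $C\int|\eta|\,d\alpha$. This term is absorbed when $a_0$ is small. Cauchy--Schwarz then gives \eqref{P}.
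\end{proof}

We also use three known facts. For an annulus $\A=\{r\le|z-a|<R\}$, where $0\le r<R<\infty$, put $2\A=\{r/2\le|z-a|<2R\}$. For a disc $D$, the symbol $tD$ denotes the concentric disc with $t$ times the radius.
\begin{enumerate}
\item[(A)] \cite[Theorem 1.1]{GNY} There is $c_0>0$ such that, for every finite non-atomic measure $\nu$ on $\CC$ and every $N$, there are $N$ annuli $\A_i$ with $\nu(\A_i)\ge c_0\nu(\CC)/N$ and with the $2\A_i$ pairwise disjoint.
\item[(B)] (Evans; see \cite[\S5.5]{Ra}.) Let $E\subset\CC$ be closed and polar, and let $\O=\CC\sm E$. There is $\tau:\O\to[-\infty,\infty)$, harmonic except for one logarithmic pole, with compact sublevel sets and $\int_{\{t<\tau<t+h\}}|\nabla\tau|^2dA=2\pi h$. One takes an Evans potential of $E\cup\{\infty\}$ after a M\"obius transformation.
\item[(C)] (Capacity controls Hausdorff content; see \cite[\S5.1]{AH}.) Suppose continuous functions $\psi_j$ tend to $0$ in $W^{1,2}$ of a neighborhood of a compact set $K\subset\CC$. Then $K\cap\{|\psi_j|\ge1/2\}$ can be covered by finitely many discs whose radii satisfy $\sum_is_i^{1/4}\to0$ as $j\to\infty$.
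\end{enumerate}

\section{Riemann surfaces without point separation}

A \emph{hyperelliptic pair} $(\O,\F)$ consists of the complement $\O$ of a closed polar subset of $\CC$ and a flat line bundle $\F$ on $\O$ with transition functions $\pm1$. We require that the space $\HH$ of holomorphic sections with $\int|f|^2dA<\infty$ define an immersion $B:\O\to\PP(\HH^*)$. The curvature of the pair is that of the induced metric. The conjugate of a section of $\F$ is again a section of $\F$. Products and quotients of two sections are functions.

The next statement is in the spirit of the classical theory of parabolic surfaces \cite{He}. We include a proof.

\begin{proposition}\label{red}
Let $M$ be a Riemann surface whose Bergman metric is well defined and whose Bergman space does not separate points. Then an open subset of $M$ is an unramified double cover of the domain $\O$ of a hyperelliptic pair, and on it the Bergman metric is the pullback of the metric of the pair.
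\end{proposition}

\begin{proof}
There are points $p\ne q$, local coordinates $t_p,t_q$ centered at them, and $c\ne0$, such that $(\phi/dt_p)(p)=c\,(\phi/dt_q)(q)$ for all $\phi\in A^2(M)$. Let $s$ be a compactly supported function that equals $1/t_p$ near $p$, equals $-c/t_q$ near $q$, and is smooth elsewhere. Let $\beta$ be the $(0,1)$-part of $ds$ away from the poles. By the residue formula, $\beta$ is orthogonal to all antiholomorphic $L^2$ forms. Hence it is the $L^2$ limit of the $(0,1)$-parts of $du_k$, for some $u_k\in C_c^\infty(M)$.

For a compactly supported function, the two parts of the differential have the same norm. So $du_k$ converges in $L^2$, and $u_k-c_k\to u$ in $W^{1,2}_{loc}$ for suitable constants $c_k$. The function $z=s-u$ is meromorphic, with simple poles at $p,q$ and no others. After modifying $u_k$ near $p$ and $q$, we may assume that $z_k=s-u_k+c_k$ equals $z$ near these points. Along a subsequence, $z_k\to z$ almost everywhere, $dz_k-dz\to0$ in $L^2$, and $c_k\to c_\infty\in\PP^1$.

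The map $z_k:M\to\PP^1$ equals $c_k$ outside a compact set. It has degree two, as one sees at the value $\infty$. Thus $\int z_k^*\varpi=2\int\varpi$ for smooth $2$-forms $\varpi$ with compact support in $\CC$, and the same holds for $z$ in the limit. So the valence of $z$ is two almost everywhere. Being lower semicontinuous, it is at most two everywhere, and the set $E_0$ where it is smaller is closed.

We claim that $E_0$ is polar. Take $\varphi\in C_c^\infty(\CC\sm\{c_\infty\})$ with $0\le\varphi\le1$. For large $k$ the function $\varphi\circ z_k$ has compact support. Its trace
\[
T_k(\zeta)=\sum_{z(x)=\zeta}\varphi(z_k(x)),
\]
counted with multiplicities, is therefore continuous and in $W^{1,2}_{loc}$. It converges boundedly almost everywhere to $2\varphi$, and
\[
\int|\nabla(T_k-2\varphi)|^2\le2\int_M|d(\varphi\circ z_k-\varphi\circ z)|^2\to0.
\]
A subsequence thus converges to $2\varphi$ outside a polar set. Since $T_k\le1$ on $E_0$, the set $E_0\cap\{\varphi=1\}$ is polar. The claim follows.

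Let $\O$ be $\CC$ with $E_0$ and the critical values of $z$ removed. Then $M'=z^{-1}(\O)$ is an unramified double cover of $\O$. Closed polar sets are removable for $L^2$ holomorphic forms, so $A^2(M')=A^2(M)$. Forms invariant under the deck involution descend to $A^2(\O)=A^2(\CC)=0$. Hence $A^2(M)=\{f\,dz:f\in\HH\}$, where $\F$ is the flat bundle of the cover. The two norms are proportional.
\end{proof}

In the rest of this section we prove that small curvature forces a flat limit. We write $\HH_j,B_j,g_j,\alpha_j$ for the objects attached to the $j$-th pair.

\begin{proposition}\label{limit}
Let $(\O_j,\F_j)$ be hyperelliptic pairs with curvature at most $1/j$. After passing to a subsequence and making affine changes of $z$, there are unit vectors $f^0_j\in\HH_j$ and, for each $w\in\CC$, points $w_j\in\O_j$ tending to $w$, with the following properties. Let $\kappa_{w,j}\in\HH_j$ represent the functional $f\mapsto(f/f_j^0)(w_j)$. Then $\kappa_{0,j}=f^0_j$, and:
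\begin{enumerate}
\item[(F1)] Every bounded sequence $f_j\in\HH_j$ has a subsequence along which $f_j/f_j^0$ converges locally in measure to an entire function $F$, and $\<f_j,\kappa_{w,j}\>\to F(w)$ for all $w$.
\item[(F2)] The sequence $f_j=\kappa_{w,j}$ is bounded, and its limit is $F(z)=e^{z\bar w}$.
\end{enumerate}
\end{proposition}

We first choose the scale.

\begin{lemma}\label{scale}
After passing to a subsequence and making affine changes of $z$, there are Lipschitz functions $\chi_j:\CC\to[0,1]$ with compact support in $\O_j$ such that the following holds, either for $V=\CC$ and $\lambda\equiv1$, or for $V=\CC^*$ and $\lambda(z)=|z|$. Let $\nu_j$ be the restriction of $\alpha_j$ to $\{\chi_j=1\}$.
\begin{enumerate}
\item[(a)] For every compact $K\subset V$, $\int_K|\nabla\chi_j|^2dA+\alpha_j(K\cap\{0<\chi_j<1\})\to0$.
\item[(b)] There is $c>0$ such that, for every compact $K\subset V$ and all large $j$, $\nu_j(D(z,c\lambda(z)))\le a_0$ for $z\in K$.
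\item[(c)] $\nu_j(K_0)\ge a_0/4$ for a fixed compact set $K_0\subset V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j$ and omit it from the notation. Take $\tau$ as in (B). Let $\chi$ be $1$ on $\{\tau\le t\}$, $0$ on $\{\tau\ge t+h\}$, and affine in $\tau$ in between. Its Dirichlet integral is $2\pi/h$. Put
\[
a(t)=\alpha(\{\tau\le t\}),\qquad r(z)=\sup\{r:\nu(D(z,r))\le a_0\}.
\]
When $\nu(\CC)>a_0$, the function $r$ is positive and continuous, and $\nu(D(z,r(z)))=a_0$.

Suppose first that $\alpha(\O)<\infty$ for infinitely many $j$. Then $\alpha(\O)>a_0$, since otherwise \eqref{P} with $h\to\infty$ would give $a(t)=0$. Choose $t$ and $h$ so large that $\nu(\CC)>a_0$ and the expression in (a), taken over $\CC$, is at most $1/j$. Move a minimum point of $r$ to $0$ and scale so that $r(0)=1$. This gives (a)--(c) with $V=\CC$.

Now suppose that $\alpha(\O)=\infty$. For every $\delta>0$ there are arbitrarily large $t$ such that
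\[
a(t+h)\le(1+\delta)a(t),\qquad h=1/(\delta a(t)).
\]
Otherwise, iteration would make $a$ infinite at a finite value of $t$. For this choice the expression in (a), taken over $\CC$, is at most $(2\pi+1)\delta a(t)$. Apply (A) to $\nu$ with $N=\lfloor c_0a(t)/j\rfloor$. If $\delta$ is small and $t$ is large, one of the annuli $\A$ satisfies
\[
\nu(\A)\ge j,\qquad \int_{2\A}|\nabla\chi|^2dA+\alpha(2\A\cap\{0<\chi<1\})\le1/j.
\]
Let $d(z)$ be the distance from $z$ to $\CC\sm2\A$, and let $m_j=\max d/r$.

If $m_j\to\infty$ along a subsequence, move a maximum point to $0$ and scale so that $r(0)=1$. Then $D(0,m_j)\subset2\A$, and $r\ge1/2$ on $D(0,m_j/2)$. Again (a)--(c) hold with $V=\CC$.

If $m_j$ is bounded, then $r\ge c'd$ for a fixed $c'>0$. Since $\nu(\A)\ge j$, the annulus $\A$ is not a disc for large $j$. Center it at $0$. Then $r(z)\ge c'|z|/2$ on $\A$, so each set $\A\cap\{\rho\le|z|\le2\rho\}$ has bounded $\nu$-measure. Hence $\A$ contains three adjacent concentric annuli, each of $\nu$-measure $a_0/4$, whose distance from $\p\A$ in the variable $\log|z|$ tends to infinity.

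Let $\mu_1,\mu_3$ be the logarithmic widths of the first and third. Let $\eta$ be $1$ on the second and decrease to $0$ across the other two, linearly in $\log|z|$. Applying \eqref{P} to $\eta\chi$ gives
\[
a_0/4\le C(1/\mu_1+1/\mu_3+1/j).
\]
So one of $\mu_1,\mu_3$ is bounded. Scale that annulus to have inner radius $1$. Then (a)--(c) hold with $V=\CC^*$.
\end{proof}

Next we show that the maps $B_j$ are close to holomorphic maps defined across the polar sets. The absolute constant $a_0$ is fixed in the course of the proof.

\begin{lemma}\label{local}
Let $D$ be a disc with $\ov{3D}\subset V$ and $\nu_j(3D)\le a_0$ for large $j$. Along a subsequence there are unit vectors $e_j$, holomorphic maps $\tilde G_j:D\to e_j^\perp$ bounded by an absolute constant, and finite unions of discs $X_j$ with total radius tending to $0$, such that:
\begin{enumerate}
\item[(i)] Near $D\sm X_j$ we have $B_j=[e_j+G_j]$ with $G_j\perp e_j$. The difference $G_j-\tilde G_j$ and its first two derivatives tend to $0$ uniformly on $D\sm X_j$.
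\item[(ii)] If $\tilde G_j'\to0$ locally uniformly, then $\nu_j(\frac12D)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (a) and the Poincar\'e inequality, we may assume that $\chi_j$ tends to a constant $b$ in $W^{1,2}_{loc}(V)$. If $b<1$, apply \eqref{P} to $\eta(\chi_j-b)_+/(1-b)$, with $\eta$ supported in a disc as in (b). This gives $\nu_j\to0$ locally on $V$, contrary to (c). So $b=1$.

By (C), most circles between $\p(2D)$ and $\p(3D)$ lie in $\{\chi_j>1/2\}$. By Cauchy--Schwarz, one of them has $g_j$-length less than $C_1\sqrt{a_0}$, with $C_1$ absolute. Let $D_j$ be the disc it bounds, and choose $[e_j]\in B_j(\p D_j)$. Let $\delta_j(z)$ be the Fubini--Study distance from $B_j(z)$ to $[e_j]$, so that $|\nabla\delta_j|\le\sqrt{g_j}$. Put
\[
m(s)=\limsup_j\alpha_j(D_j\cap\{\chi_j>0,\ \delta_j>s\})\le a_0 .
\]
For $s\ge C_1\sqrt{a_0}$ and $h>0$, apply \eqref{S} to the function equal to $\chi_j\min\{1,(\delta_j-s)_+/h\}$ on $D_j$ and to $0$ elsewhere. By (a), the term containing $\nabla\chi_j$ tends to $0$, and we get
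\[
m(s+h)^{1/2}\le C_0\,m(s)/h .
\]
The choice $h=2C_0m(s)^{1/2}$ halves $m^{1/2}$. Iterating, we find $m(s_0)=0$ for $s_0=(C_1+4C_0)\sqrt{a_0}$. We fix $a_0$ so small that $2s_0\le\pi/4$.

On $D_j$ put $\chi_j'=\chi_j\min\{1,(2-\delta_j/s_0)_+\}$. Since $m(s_0)=0$, its Dirichlet integral tends to $0$. It equals $\chi_j$ on $\p D_j$, so $\chi'_j-1\to0$ in $W^{1,2}(D_j)$. Near the support of $\chi_j'$ we can write $B_j=[e_j+G_j]$ with $G_j\perp e_j$ holomorphic, and $|G_j|\le1$ on that support.

Use (C) to cover $\{\chi'_j\le1/2\}\cap\ov{\frac32D}$ by discs $D(c_i,s_i)$ with $\sum s_i^{1/4}\to0$. Choose a circle between $\p(\frac54D)$ and $\p(\frac32D)$ that misses their closures. Let $\tilde G_j$ be the Cauchy integral of $G_j$ over this circle, and let $X_j=\bigcup D(c_i,2s_i^{1/4})$. By Cauchy's formula, $G_j-\tilde G_j$ is a sum of integrals over arcs of the circles $\p D(c_i,s_i)$. On $D\sm X_j$ its $k$-th derivative is therefore at most $k!\sum s_i^{1-(k+1)/4}$. This proves (i).

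Under the hypothesis of (ii), there are constant vectors $b_j$ such that $G_j-b_j\to0$ locally in measure on $D$. For $\eta\in C_c^\infty(D)$, the Caccioppoli inequality gives
\[
\int(\eta\chi_j')^2|G_j'|^2dA\le C\int|G_j-b_j|^2|\nabla(\eta\chi_j')|^2dA\to0 .
\]
Since $g_j\le|G_j'|^2$ and $m(s_0)=0$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
Take a locally finite family of discs $D\subset V$ as in Lemma \ref{local}, with radii comparable to $\lambda$, such that the discs $\frac12D$ cover $V$. Put $\Psi_j^D=e_j+\tilde G_j$. From now on $X_j$ denotes the union of the exceptional sets. By a diagonal argument, its total radius in each compact set tends to $0$, and all the functions $\<\Psi_j^D(z),\Psi_j^{D'}(w)\>$ converge locally uniformly.

The limit is a positive semidefinite kernel. So it equals $\<\Psi^D(z),\Psi^{D'}(w)\>$ for holomorphic maps $\Psi^D$ into a Hilbert space, with $|\Psi^D|\ge1$. Every point is a limit of points outside $X_j$, so by (i) these maps are proportional on overlaps. They define a holomorphic map $B_\infty:V\to\PP^\infty$.

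Let $g_\infty$ be the coefficient of the form induced by $B_\infty$. Cauchy's estimates give $g_\infty\le C\lambda^{-2}$. By (ii) and (c), $g_\infty\not\equiv0$. Where the metric is positive, its curvature depends continuously on the Gram matrix of the $2$-jet of a lift. So (i) shows that $g_\infty$ has curvature at most $0$ wherever $g_\infty>0$. Thus $\log(\lambda^2g_\infty)$ is subharmonic and bounded above on $V$, and hence constant.

If $V=\CC^*$, then $B_\infty\circ\exp$ is a periodic entire curve with constant metric coefficient. This contradicts Calabi's theorem. So $V=\CC$. After a dilation $g_\infty\equiv1$, and $B_\infty$ has a lift with Gram kernel $e^{z\bar w}$.

For each $w$ choose $w_j\notin X_j$ tending to $w$. Let $f_j^0$ be the normalized reproducing kernel of $\HH_j$ at the point chosen for $w=0$. By (i), for every bounded sequence $f_j$,
\[
\frac{f_j}{f_j^0}(z)=\frac{\Psi_j^D(z)(f_j)+o(1)}{\Psi_j^D(z)(f^0_j)+o(1)}\qquad\text{uniformly on }D\sm X_j .
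\]
The denominators are locally bounded away from zero, because the limiting Gram kernel has no zeros. Montel's theorem gives (F1), and the convergence of the Gram kernels gives (F2).
\end{proof}

\section{Flat limits of Bergman metrics}

\begin{proposition}\label{noflat}
No sequence of hyperelliptic pairs has the properties (F1) and (F2).
\end{proposition}

\begin{proof}
We pass to subsequences freely and often omit the index $j$. We use the fact that if measures of bounded total variation on $\CC$ converge vaguely, then their Cauchy transforms converge in $L^1_{loc}$. Let $\sigma$ be a vague limit of $|f^0|^2dA$.

\smallskip
\emph{Step 1: $\sigma$ is Gaussian.} Let $f=f_j$ be a bounded sequence such that $F_j=f/f^0$ tends to $F$. For almost every $a$, the section $(f-F_j(a)f^0)/(z-a)$ belongs to $\HH_j$. Pairing it with $\kappa_w$ gives
\[
\int\frac{f\,\ov{\kappa_w}}{z-a}\,dA-F_j(a)\int\frac{f^0\,\ov{\kappa_w}}{z-a}\,dA=\frac{F_j(w_j)-F_j(a)}{w_j-a}.
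\]
Let $\sigma_{f,w}$ and $\sigma_{0,w}$ be vague limits of $f\ov{\kappa_w}\,dA$ and $f^0\ov{\kappa_w}\,dA$. Then for almost every $a$,
\begin{equation}\label{cauchy}
\int\frac{d\sigma_{f,w}(z)}{z-a}-F(a)\int\frac{d\sigma_{0,w}(z)}{z-a}=\frac{F(w)-F(a)}{w-a}.
\end{equation}
The right side is entire in $a$. Applying $\p/\p\bar a$ gives $\sigma_{f,w}=F\sigma_{0,w}$. In particular $\kappa_w\ov{f^0}\,dA\to e^{z\bar w}\sigma$. Taking conjugates gives $\sigma_{0,w}=e^{\bar zw}\sigma$, and therefore
\begin{equation}\label{vague}
f\,\ov{\kappa_w}\,dA\to F(z)e^{\bar zw}\sigma .
\end{equation}

The case $f=\kappa_w$ shows that $\sigma$ has all exponential moments. For $F(z)=e^{tz}$, identity \eqref{cauchy} now extends by continuity to $a=0$, where it reads
\[
\int\frac{e^{tz}-1}{z}\,e^{\bar zw}\,d\sigma=\frac{e^{tw}-1}{w}.
\]
Differentiation in $t$ gives $\int e^{tz+\bar zw}d\sigma=e^{tw}$. This determines the Fourier transform of $\sigma$, so $\sigma=\pi^{-1}e^{-|z|^2}dA$.

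\smallskip
\emph{Step 2: two potentials.} For $l=0,1$, choose a smooth function $\theta_l$, supported in the unit disc, equal to $z^l$ times a radial function, and with $\int\theta_l\bar z^l\,d\sigma=1$. Let $h_l$ be the orthogonal projection of $\theta_lf^0$ onto $\HH_j$. By \eqref{vague},
\[
\<h_l,\kappa_w\>=\int\theta_lf^0\ov{\kappa_w}\,dA\to\int\theta_le^{\bar zw}d\sigma=w^l .
\]
So $h_l/f^0\to z^l$ locally in measure, and $h_l\ov{f^0}dA\to z^l\sigma$.

The section $h_l-\theta_lf^0$ is orthogonal to $\HH_j$. By Weyl's lemma, its conjugate lies in the closure of $\dbar C_c^\infty(\O_j,\F_j)$. Choose $u_l\in C_c^\infty(\O_j,\F_j)$ with
\[
\big\|\dbar u_l-\ov{(h_l-\theta_lf^0)}\big\|_{L^2}\le1/j .
\]
Since $\|\p u_l\|=\|\dbar u_l\|$, the Dirichlet integrals of the $u_l$ are bounded.

The functions $\gamma_l=f^0u_l$ are smooth with compact support, so each is the Cauchy transform of $\dbar\gamma_l=f^0\dbar u_l$. These derivatives are bounded in $L^1$ and tend vaguely to $(\bar z^l-\ov{\theta_l})\sigma$. We compute the Cauchy transform of the limit by rotational symmetry, using $\int z^l(\bar z^l-\ov{\theta_l})\,d\sigma=0$. In $L^1_{loc}(\{|z|>1\})$ we get
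\begin{equation}\label{gam}
\gamma_0\to\gamma:=-\frac{e^{-|z|^2}}{\pi z},\qquad \gamma_1\to R\gamma,\quad\text{where } R=\bar z+\frac1z .
\end{equation}

\smallskip
\emph{Step 3: the contradiction.} Fix a disc $\Delta\Subset\{|z|>1\}$ and put $N_j=\|u_0\|_{L^2(\Delta)}$. Then $N_j\ge\|\gamma_0\|_{L^1(\Delta)}$, so we may assume that $N_j^{-2}\to b\in[0,\infty)$. Let $U_l=u_l/N_j$.

The functions $|U_0|$ are bounded in $W^{1,2}(\Delta)$. So are the $|U_1|$, because their gradients are bounded in $L^2$ and $U_1/U_0=\gamma_1/\gamma_0\to R$ in measure. Both are thus bounded in every $L^s(\Delta)$ with $s<\infty$.

Since the transition functions of $\F_j$ are $\pm1$, the products $v_j=U_0^2$ and $U_0U_1$ are \emph{functions}. They are bounded in $W^{1,3/2}(\Delta)$. We may assume that they converge weakly in that space and strongly in every $L^s(\Delta)$. The limits are $v$ and $Rv$, and $\|v\|_{L^1(\Delta)}=1$.

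Put $Y_j=U_0\ov{h_0}/N_j$. On $\Delta$ we have $\theta_l=0$. Hence, up to errors that tend to $0$ in $L^{3/2}$,
\[
\dbar v_j=2Y_j,\qquad \dbar(U_0U_1)=\ov{(h_1/h_0)}\,Y_j+(\gamma_1/\gamma_0)\,Y_j .
\]
Each term is bounded in $L^{3/2}(\Delta)$, and the two coefficients converge in measure to $\bar z$ and $R$. By Egorov's theorem and uniform integrability we can pass to weak limits. This gives $2\dbar(Rv)=(\bar z+R)\dbar v$. As $\dbar R=1$, we obtain
\begin{equation}\label{first}
\dbar v=-2zv .
\end{equation}

We also have the pointwise identity $v_j\ov{Y_j}=|v_j|\,U_0h_0/N_j$. The factor $U_0h_0/N_j=(h_0/f^0)\gamma_0/N_j^2$ is bounded in $L^{3/2}$ and tends to $b\gamma$ in measure. Passing to the limit,
\begin{equation}\label{second}
v\,\ov{\dbar v}=2b|v|\gamma .
\end{equation}

By \eqref{first}, $\phi=e^{2|z|^2}v$ is holomorphic, and it is not identically zero. Where $\phi\ne0$, equations \eqref{first} and \eqref{second} give
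\[
|\phi|=\frac{b\,e^{|z|^2}}{\pi|z|^2}.
\]
So $b>0$, and $\log|\phi|$ is not harmonic there. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If there were no such $\varepsilon_0$, Proposition \ref{red} would give hyperelliptic pairs with curvature at most $1/j$ for every $j$. Propositions \ref{limit} and \ref{noflat} exclude this.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Removing a point makes a Riemann surface Stein and does not change its Bergman metric. So a non-positive constant equals $-1$, by \cite[Theorem 1.2]{HL2}. A positive constant has the form $2/m$ with $m\in\mathbb N$, and then $A^2(M)$ does not separate points \cite[\S1]{BGNX}. Theorem \ref{main1} gives $m<2/\varepsilon_0$.
\end{proof}

\section{Bergman metrics with negative holomorphic sectional curvature}

We now prove Theorem \ref{main2}. Let $S$ be a fake projective plane \cite{Mu}. All we need is that $S$ is a smooth compact quotient of the ball in $\CC^2$ with $H^0(S,K_S)=0$. Let $h_0$ be the metric on $K_S$ induced by the ball metric.

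Let $b_r$ be the sum of the squared pointwise norms of an $L^2$-orthonormal basis of $H^0(S,rK_S)$. The scalar curvature is constant, so the Tian--Catlin--Zelditch--Lu expansion \cite{Ze,ZLu} shows that $b_r$ is a constant times $1+O(r^{-2})$ in $C^4$. The metric induced by this basis therefore has holomorphic sectional curvature $-(2/3+o(1))/r$ and Ricci curvature $-(1+o(1))/r$.

Let $A=\ell K_S$ with the metric $h=h_0^\ell b_{2\ell}^{-1/2}$, and put
\[
U=H^0(S,2A),\qquad W=H^0(S,K_S+A),\qquad d=\dim W .
\]
Give $U$ its $L^2$ norm for $h_0^{2\ell}$. Then evaluation at each point has norm one with respect to $h^2$. Give $W$ the norm $\int_S|s|_h^2$, where $s$ is regarded as an $A$-valued $2$-form. Up to a constant, this norm is within a factor $1+O(\ell^{-2})$ of the $L^2$ norm on $H^0(S,(\ell+1)K_S)$.

By Lemma \ref{stab}, we can fix $\ell\ge2$ so that $U$ and $W$ embed $S$, and $W$ induces a metric with negative holomorphic sectional and Ricci curvatures.

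Let $Z=S^m$, with the product line bundle $\mathbf A=A\boxtimes\dots\boxtimes A$ and the product metric, again written $h$. Then $H^0(Z,2\mathbf A)=U^{\otimes m}$ and $H^0(Z,K_Z+\mathbf A)=W^{\otimes m}$. The latter space induces the product K\"ahler metric on $Z$, which satisfies
\begin{equation}\label{prod}
-C\le H\le-c/m,\qquad -C\le\mathrm{Ric}\le-c,
\end{equation}
with $c,C>0$ independent of $m$.

\begin{proposition}\label{random}
There are $C>0$ and $\vartheta<1$ such that, for all large $m$, some $f\in U^{\otimes m}$ has a smooth reduced zero divisor and satisfies
\[
\Big|\frac1{\sqrt\pi}\int_Z\frac{|s|_h^2}{|f|_{h^2}}-\|s\|^2\Big|\le C\vartheta^m\|s\|^2\qquad\text{for all }s\in W^{\otimes m}.
\]
\end{proposition}

We need some notation. For $x\in S$, let $P_x$ be the orthogonal projection of $W$ onto the complement of the sections vanishing at $x$. Let $\mu$ be the smooth measure on $S$ defined by $\<P_xs,s\>\,d\mu(x)=|s(x)|_h^2$. Thus $\int P_x\,d\mu=I$ and $\mu(S)=d$.

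Choose measurably a unit vector $u(x)\in U^*$ proportional to the evaluation at $x$, and put $\rho(x,y)=\<u(x),u(y)\>$. For a finite multiset $\Gamma$ of ordered pairs of distinct indices in $\{1,\dots,p\}$, put
\[
I_\Gamma=\int_{S^p}\tr(P_{x_1}\cdots P_{x_p})\prod_{(i,j)\in\Gamma}\rho(x_i,x_j)\,d\mu^p .
\]
The following estimate uses the factorization familiar from proofs of the noncommutative Khintchine inequality \cite{Bu}.

\begin{lemma}\label{graph}
There is $\theta<1$, independent of $p$ and $\Gamma$, such that $|I_\Gamma|\le d\,\theta^p$ whenever every index occurs in $\Gamma$.
\end{lemma}

\begin{proof}
Let $w(x)$ be either $u(x)\in U^*$ or its conjugate in $\ov{U^*}$. The positive operator $Q_w=\int P_x\otimes w(x)w(x)^*\,d\mu$ is at most the identity. We claim that $\|Q_w\|<1$.

A vector fixed by $Q_w$ is a vector-valued holomorphic section of $K_S+A$ whose value at each $x$ lies in the line $\CC w(x)$. In the conjugate case this line is a nonconstant antiholomorphic function of $x$, so the section vanishes. In the other case these lines form the bundle $-2A$. The section then lies in $H^0(S,(1-\ell)K_S)=0$. This proves the claim. Let $\theta^2$ be the larger of the two norms.

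The factor belonging to a pair $e\in\Gamma$ with endpoints $i<j$ can be written as $w_e(x_i)^*w_e(x_j)$, where $w_e$ is one of the two choices of $w$. Let $a_i(x)$ be the tensor product of the $w_e(x)$ over the pairs with larger endpoint $i$. Let $b_i(x)$ be the same product over the pairs with smaller endpoint $i$. Empty products equal $1$. Put $T_i=\int P_x\otimes a_i(x)b_i(x)^*\,d\mu$. By Cauchy--Schwarz,
\[
\|T_i\|^2\le\Big\|\int P_x\otimes a_ia_i^*\,d\mu\Big\|\,\Big\|\int P_x\otimes b_ib_i^*\,d\mu\Big\|\le\theta^2 .
\]
Indeed both norms are at most $1$. One of them is at most $\theta^2$, because $a_i$ or $b_i$ contains some factor $w_e$.

Tensor $T_i$ with the identity on the spaces belonging to the pairs whose endpoints lie strictly on either side of $i$. Then $T_1\cdots T_p$ is an operator on $W$ whose trace is $I_\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{random}]
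Fix an even $p$ with $d\theta^p<1$. Constants below do not depend on $m$. For $x\in Z$, let $P_x$, $u(x)$ and $\mu$ denote the tensor products of the corresponding objects on the factors.

Let $f$ be a standard complex Gaussian vector in $U^{\otimes m}$. By Bertini's theorem, its divisor is almost surely smooth and reduced. The variable $\zeta_x=u(x)(f)$ is standard complex Gaussian, and $|\zeta_x|=|f(x)|_{h^2}$. The function $\xi(\zeta)=\pi^{-1/2}|\zeta|^{-1}-1$ has Gaussian mean zero. We must bound the norm of the self-adjoint operator
\[
T=\int_Z\xi(\zeta_x)P_x\,d\mu .
\]

For $x^1,\dots,x^p\in Z$, the covariance matrix of the $\zeta_{x^i}$ is $I+R$. Here $R_{ii}=0$, and $R_{ij}=\prod_{k=1}^m\rho(x^i_k,x^j_k)$ for $i\neq j$. Put $\Phi(R)=\EE\prod_i\xi(\zeta_{x^i})$. Then
\begin{equation}\label{trace}
\EE\tr T^p=\int_{Z^p}\tr(P_{x^1}\cdots P_{x^p})\,\Phi(R)\,d\mu^p .
\end{equation}
The next two estimates justify this use of Fubini's theorem.

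First, let $\sigma_i\le1$ be the distance from $u(x^i)$ to the span of $u(x^1),\dots,u(x^{i-1})$. Then $\det(I+R)=\prod\sigma_i^2$. For a standard complex Gaussian $\zeta$ and any $a\in\CC$, we have $\EE|a+\sigma_i\zeta|^{-1}\le\sqrt\pi/\sigma_i$. Conditioning successively gives
\begin{equation}\label{abs}
\EE\prod_i|\xi(\zeta_{x^i})|\le2^p\det(I+R)^{-1/2}.
\end{equation}

Second, let $m\ge p(p-1)$, and assign a different factor $k(i,j)$ of $Z$ to each ordered pair $i\ne j$. Put $\delta=(1-|\rho|^2)^{1/2}$. Fix $i$. On the factor $k=k(i,j)$, take a unit functional that kills $u(x^j_k)$ and has modulus $\delta(x^i_k,x^j_k)$ on $u(x^i_k)$. On each remaining factor $k$, take the inner product with $u(x^i_k)$. The tensor product of these functionals kills every $u(x^j)$ with $j\ne i$. Hence
\[
\sigma_i\ge\prod_{j\ne i}\delta\big(x^i_{k(i,j)},x^j_{k(i,j)}\big).
\]
Since $U$ embeds $S$, the function $\delta$ is comparable to the distance. So $\delta^{-2}$ is integrable on $S\times S$, because $S$ has real dimension four. It follows that
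\begin{equation}\label{det}
\int_{Z^p}\det(I+R)^{-1}d\mu^p\le Cd^{pm}.
\end{equation}

The formula for the Gaussian density shows that $\Phi$ is real analytic where $I+R$ is positive definite. Let $\Phi_q$ be its Taylor polynomial at $0$ of degree less than $q$, in the entries $R_{ij}$. Use Taylor's theorem for $\|R\|\le1/2$ and \eqref{abs} for $\|R\|>1/2$. This gives
\[
|\Phi(R)-\Phi_q(R)|\le C_q\|R\|^q\det(I+R)^{-1/2}.
\]
Put $\epsilon_q=\int_{S\times S}|\rho|^{2q}d\mu^2$. Then $\int\|R\|^{2q}d\mu^p\le C_q(d^{p-2}\epsilon_q)^m$. By Cauchy--Schwarz and \eqref{det}, the contribution of $\Phi-\Phi_q$ to \eqref{trace} is at most $C_q(d^{2p-2}\epsilon_q)^{m/2}$. Since $|\rho|<1$ off the diagonal, $\epsilon_q\to0$. Fix $q$ with $d^{2p-2}\epsilon_q<1$.

If the $i$-th row and column of $R$ vanish, then $\Phi(R)=0$ by independence. So every monomial of $\Phi_q$ involves every index. The monomial $\prod_{(i,j)\in\Gamma}R_{ij}$ contributes $I_\Gamma^m$ to \eqref{trace}, and the number of monomials is fixed. Lemma \ref{graph} now gives
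\[
\EE\|T\|^p\le\EE\tr T^p\le C(d\theta^p)^m+C(d^{2p-2}\epsilon_q)^{m/2}.
\]
Both terms decay exponentially in $m$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $f$ as in Proposition \ref{random}. Let $X=\{y^2=f\}$ be the smooth double cover of $Z$ in the total space of $\mathbf A$, and let $M=X\sm\{y=0\}$. Then $M$ is a connected unramified double cover of the affine variety $Z\sm\{f=0\}$. So it is affine, of dimension $2m$.

Square integrable holomorphic forms extend across the removed divisor. Hence
\[
A^2(M)=H^0(X,K_X)=H^0(Z,K_Z)\oplus y^{-1}H^0(Z,K_Z+\mathbf A)=y^{-1}W^{\otimes m},
\]
because $H^0(Z,K_Z)=H^0(S,K_S)^{\otimes m}=0$. The Bergman map is thus the covering map followed by an embedding of $Z\sm\{f=0\}$. It is an immersion and it is exactly two-to-one.

The squared norm of $s/y$ is $2\int_Z|s|_h^2/|f|_{h^2}$. By Proposition \ref{random}, this equals $2\sqrt\pi\,(1+O(\vartheta^m))\|s\|^2$, uniformly in $s$. By Lemma \ref{stab}, the holomorphic sectional and Ricci curvatures of the Bergman metric differ from those in \eqref{prod} by $O(m\vartheta^m)$. For large $m$ this is less than $c/(2m)$.

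This proves the theorem for all large even $n$. For odd $n$, take the product of $M$ with the unit disc.
\end{proof}

\begin{thebibliography}{BGNX}
\footnotesize
\bibitem[AH]{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.
\bibitem[Be]{Be} A. Beauville, L'application canonique pour les surfaces de type g\'en\'eral, Invent. Math. 55 (1979).
\bibitem[BGNX]{BGNX} S. Bhat, S. Ganguly, A. K. Nandi and M. Xiao, Abundance of Bergman metrics with constant positive holomorphic sectional curvature, arXiv:2605.17105.
\bibitem[BG]{BG} K. Broder and H. Gaussier, Curvature of hyperbolic complex manifolds, arXiv:2606.05452.
\bibitem[Bu]{Bu} A. Buchholz, Operator Khintchine inequality in non-commutative probability, Math. Ann. 319 (2001).
\bibitem[Ca]{Ca} E. Calabi, Isometric imbedding of complex manifolds, Ann. of Math. 58 (1953).
\bibitem[Du]{Du} J. Duval, Sur le lemme de Brody, Invent. Math. 173 (2008).
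\bibitem[ETX1]{ETX1} P. Ebenfelt, J. N. Treuer and M. Xiao, Domains with Bergman metrics of constant curvature and Bergman-negligible subsets, arXiv:2502.15089.
\bibitem[ETX2]{ETX2} P. Ebenfelt, J. N. Treuer and M. Xiao, A new strong rigidity phenomenon for the Bergman metric, arXiv:2608.15998.
\bibitem[GNY]{GNY} A. Grigor'yan, Yu. Netrusov and S.-T. Yau, Eigenvalues of elliptic operators and geometric applications, Surveys in Differential Geometry IX (2004).
\bibitem[He]{He} M. Heins, Riemann surfaces of infinite genus, Ann. of Math. 55 (1952).
\bibitem[HL1]{HL1} X. Huang and S.-Y. Li, Bergman metrics as pull-backs of the Fubini--Study metric (with an appendix joint with J. Treuer), arXiv:2302.13456.
\bibitem[HL2]{HL2} X. Huang and S.-Y. Li, On point separation of Bergman space on Stein manifolds with constant holomorphic sectional curvature, arXiv:2602.06813.
\bibitem[Ko]{Ko} S. Kobayashi, Geometry of bounded domains, Trans. Amer. Math. Soc. 92 (1959).
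\bibitem[LP]{LP} A. Loi and M. Palmieri, On the Bergman metric of symmetric spaces, arXiv:2601.15020.
\bibitem[Lu]{Lu} Q.-K. Lu, On K\"ahler manifolds with constant curvature, Acta Math. Sinica 16 (1966).
\bibitem[ZLu]{ZLu} Z. Lu, On the lower order terms of the asymptotic expansion of Tian--Yau--Zelditch, Amer. J. Math. 122 (2000).
\bibitem[MS]{MS} J. H. Michael and L. M. Simon, Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb R^n$, Comm. Pure Appl. Math. 26 (1973).
\bibitem[Mu]{Mu} D. Mumford, An algebraic surface with $K$ ample, $(K^2)=9$, $p_g=q=0$, Amer. J. Math. 101 (1979).
\bibitem[Ra]{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
\bibitem[Yu]{Yu} Y. Yuan, Holomorphic Bergman isometries between bounded domains and the extension of Lu's theorem, arXiv:2608.15991.
\bibitem[Za]{Za} L. Zalcman, A heuristic principle in complex function theory, Amer. Math. Monthly 82 (1975).
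\bibitem[Ze]{Ze} S. Zelditch, Szeg\H{o} kernels and a theorem of Tian, Int. Math. Res. Notices (1998), no. 6.
\end{thebibliography}

\end{document}
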